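\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=*,label=\upshape{(\roman*)}}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BO}{\mathrm{BO}}
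\newcommand{\KO}{\mathrm{KO}}
\newcommand{\rKO}{\widetilde{\mathrm{KO}}{}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\twThom}{\mathrm{M}^{\tw}\mathrm{O}}

\title{The Sharp Range for Realisability of Twisted Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every codimension $n$, the exact range of dimensions $k$ in which the twisted Steenrod cube is the only obstruction to realising a homology class with twisted integer coefficients by a submanifold. The range is $k\le 6,6,7,8$ for $n=3,4,5,6$, and $k\le 10$ for $n\ge7$. In particular, every class of dimension at most six is realisable, so the smallest non-orientable manifolds with a non-realisable integral class have dimension ten. The proof identifies the first two unstable obstructions and removes them using bundles of projective spaces and duality in real $K$-theory. We also show that every twisted class becomes realisable after multiplication by a positive integer depending only on its dimension. This answers both questions posed by Grant, Jung and Schutte.
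\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Not every homology class of a closed manifold is carried by a submanifold, and one would like to know in which dimensions this happens and how to detect it. For an integral class of dimension $k$ and codimension $n$ in an oriented manifold, Thom \cite{Thom} found that the first obstruction is the Steenrod cube $\St^5_3=\beta P^1_3\rho_3$ of the dual cohomology class. He proved that there is no other obstruction when $n\ge8$ and $k\le8$ \cite[Th\'eor\`eme II.17]{Thom}, and asserted in a footnote \cite[p.~56]{Thom} that six-dimensional classes are always realisable. Bohr, Hanke and Kotschick \cite{BHK} exhibited non-realisable seven-dimensional classes in $10$-manifolds. One of these generates $H_7(\mathrm{Sp}(2);\ZZ)$ and is invisible to the Steenrod cube.

Grant, Jung and Schutte \cite{GJS} recently extended Thom's theory to twisted integer coefficients, which are forced on us when the ambient manifold is non-orientable. They proved that a twisted Steenrod cube $\St^5_{3,\tw}$ is the only obstruction when $k\le5$ \cite[Theorem 1.2]{GJS}, and remarked that the same holds when $n\ge8$ and $k\le8$. Following questions of Liu, they ask whether a non-orientable $9$-manifold can have a non-realisable integral class, and whether every twisted class has a realisable nonzero multiple \cite[Questions 6.7 and 6.8]{GJS}.

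In this paper we find the optimal range for their theorem in every codimension, and we answer both questions.

\subsection{Main results}

Let $X$ be a closed connected $(n+k)$-manifold, where $n\ge1$, with orientation system $\Or_X$, and let $\cA$ be a local system of integer coefficients on $X$. As in \cite{GJS}, a class $\alpha\in H^n(X;\cA)$ and its Poincar\'e dual in $H_k(X;\cA\otimes\Or_X)$ are \emph{realisable} if the latter is the image of the twisted fundamental class of a closed submanifold $M$ with $\Or_M\cong(\cA\otimes\Or_X)|_M$. Ordinary integral homology is the case $\cA=\Or_X$. Define $\kappa(n)$ by the table
\[
\begin{array}{c|ccccc}
n&3&4&5&6&\ge7\\ \hline
\kappa(n)&6&6&7&8&10
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $X$ and $\cA$ be as above, and let $\alpha\in H^n(X;\cA)$.
\begin{enumerate}
\item If $n\le2$ or $k\le6$, then $\alpha$ is realisable.
\item If $n\ge3$ and $k\le\kappa(n)$, then $\alpha$ is realisable if and only if $\St^5_{3,\tw}(\alpha)=0$. The same holds for $(n,k)=(6,9)$ when $\cA\cong\Or_X$.
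\item Both ranges are optimal. For every $n\ge3$ and $k\ge7$ there is a non-realisable class, and for every $n\ge3$ and $k>\kappa(n)$ there is a non-realisable class with $\St^5_{3,\tw}(\alpha)=0$. The examples have $X$ orientable and $\cA$ trivial, except in the second assertion for $(n,k)=(6,9)$.
\end{enumerate}
\end{theorem}

The case $n\le2$ is due to \cite{GJS}. The theorem also gives the optimal range in Thom's original oriented setting, namely the same table with $9$ in place of $8$, and it contains the assertion of his footnote. Our second result is the twisted version of his theorem on multiples \cite[Th\'eor\`eme II.29]{Thom}.

\begin{theorem}\label{thm:multiples}
For every $k$ there is an integer $N(k)\ge1$ such that $N(k)\alpha$ is realisable for all $n$, all $X^{n+k}$, all $\cA$ and all $\alpha\in H^n(X;\cA)$.
\end{theorem}

To prove Theorem~\ref{thm:main} we first represent the class by a map from a manifold (Section~\ref{sec:prelim}). In Section~\ref{sec:obstructions} we identify the first two obstructions to replacing this map by an embedding. They are $2$-primary, and they depend on the map. In Section~\ref{sec:removing} we prove a dichotomy: either the obstructions can be cancelled by adding null-homologous bundles of projective spaces, or $X$ is close enough to being spin for $\KO$-theory to force their vanishing. Section~\ref{sec:sharp} contains the examples, and Section~\ref{sec:application} treats the two questions.

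Several ingredients have predecessors. Our first obstruction involves $\alpha\,\Sq^2\alpha$. Crowley and Grant \cite{CG} found an obstruction of this form in codimension $11$, and used it on sphere bundles over spheres. It is also related to Brown's conditions for a map to be cobordant to an embedding \cite{Brown} and to the work of Mahowald and Peterson \cite{MP}. Pastor \cite{Pastor} studied the homotopy groups of $\MSO(n)$ just beyond the stable range. For spin manifolds of dimension $8i+2$, Landweber and Stong \cite{LS} proved a relation for $\alpha\,\Sq^2\alpha$, which Yang \cite{Yang} extended to torsion classes in spin$^c$ manifolds. Proposition~\ref{prop:vanishing} is a relation of this kind for manifolds that need not be orientable. The characteristic number in Lemma~\ref{lem:detect} is of the type used in the non-embedding theorems of Atiyah and Hirzebruch \cite{AH}.

\section{Preliminaries}\label{sec:prelim}

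Manifolds are smooth, and $n\ge3$ from now on. Cohomology has $\ZZ_2$ coefficients unless others are shown. We use the same letter for a class and its mod $2$ reduction, and we identify the top cohomology of a closed connected manifold with $\ZZ_2$. Let $\cA$ be classified by a map $X\to B=\RR P^\infty$, let $\lambda$ be the corresponding line bundle, and put
\[
w=w_1(\lambda),\qquad t=w_1(X),\qquad v_2=w_2(X)+t^2 .
\]
For a map $f\colon M\to X$ of closed manifolds, $\nu_f=f^*TX-TM$ is the virtual normal bundle and $f_!$ is the Umkehr map. On a closed surface $\Sigma$ we have $w_2(\Sigma)=w_1(\Sigma)^2$, and $yw_1(\Sigma)=y^2$ for all $y\in H^1(\Sigma)$. Hence
\begin{equation}\label{eq:surface}
w_2(\nu_g)=g^*v_2\qquad\text{for every }g\colon\Sigma\to X.
\end{equation}

We use the following facts on oriented bordism \cite{Thom,Wall,CF}. Localised at $2$, the spectrum $\MSO$ is a wedge of suspensions of $H\ZZ_{(2)}$ and $H\ZZ_2$. Its first non-trivial $k$-invariant is $\pm\St^5_3$. The groups $\Omega_q[1/2]$ vanish unless $4\mid q$. Finally, $\Omega_1=\Omega_6=0$, $\Omega_5=\ZZ_2$, and $\Omega_8$ is torsion-free.

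\subsection{The twisted Thom space and twisted bordism}

The twisted Thom space $\twThom(n)$ of \cite{GJS} is a sectioned fibration over $B$ with fibre $\MSO(n)$. Its monodromy is the involution $\tau$ that reverses the orientations of $n$-planes. By \cite[Theorem 1.1]{GJS}, $\alpha$ is realisable if and only if it is pulled back from the twisted Thom class $U$ by a map $X\to\twThom(n)$ over $B$. In particular, realisability is preserved by pullback along maps of closed manifolds.

Call $f\colon M\to X$ \emph{$\lambda$-oriented} if $\nu_f\oplus f^*\lambda$ is oriented. Let $\Omega_k(X;\lambda)$ be the bordism group of such maps from closed $k$-manifolds. An element $z=[f]$ determines the class $\alpha(z)=f_!(1)\in H^n(X;\cA)$. Writing $X^\lambda$ for the Thom space, Atiyah duality \cite{Atiyah} gives
\[
\Omega_k(X;\lambda)\cong\widetilde{\MSO}{}^{n+1}(X^\lambda)=[X,G_n]_B .
\]
Here $G_n\to B$ is the fibration whose fibre over a line $\ell$ is $\operatorname{Map}_*(S^\ell,\Omega^\infty\Sigma^{n+1}\MSO)$. This fibre is equivalent to $G=\Omega^\infty\Sigma^n\MSO$. The Thom class of the oriented bundle $\gamma_n\oplus\det\gamma_n$ over $\BO(n)$ defines a map
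\[
\sigma\colon\twThom(n)\longrightarrow G_n
\]
over $B$, which on fibres is the usual stabilisation $\MSO(n)\to G$. We call $z$ \emph{embedded} if it lifts through $\sigma$. Thus $\alpha$ is realisable if and only if $\alpha=\alpha(z)$ for some embedded $z$.

\subsection{Characteristic classes}

For a homogeneous polynomial $\theta$ in the Stiefel--Whitney classes and $z=[f]$, put
\[
[\theta](z)=f_!\,\theta(\nu_f)\in H^{n+|\theta|}(X).
\]
This is additive in $z$, and $[1](z)=\alpha(z)$, $[w_i](z)=\Sq^i\alpha(z)$ and $[w_1\theta](z)=w\,[\theta](z)$.

These classes are pulled back from universal classes $[\theta]\in H^*(G_n)$. To define them, write $\theta(\nu)$ as a polynomial in $w$ and the Stiefel--Whitney classes of the oriented bundle $\nu\oplus\lambda$, and use the Thom isomorphisms for $\MSO$ and for $\lambda$. We have $\sigma^*[\theta]=U\theta(\gamma_n)$. The restriction of $[\theta]$ to $G$ is the image of $U\theta\in H^*(\Sigma^n\MSO)$, where now $w_1=0$.

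\subsection{The stable problem}

The next result is a twisted form of a standard spectral sequence calculation. For the untwisted differential $d^5$, see for example \cite[Section 3]{STZ}.

\begin{prop}\label{prop:stable}
If $k\le6$, then every $\alpha\in H^n(X;\cA)$ has the form $\alpha(z)$. If $k\le10$, then $\alpha$ has this form if and only if $\St^5_{3,\tw}(\alpha)=0$.
\end{prop}

\begin{proof}
Poincar\'e duality identifies the Atiyah--Hirzebruch spectral sequence for $\widetilde{\MSO}{}^*(X^\lambda)$ with
\begin{equation}\label{eq:AHSS}
E^2_{i,q}=H_i(X;\cA\otimes\Or_X\otimes\Omega_q)\Longrightarrow\Omega_{i+q}(X;\lambda).
\end{equation}
Up to a shift by one, this is the reduced oriented bordism spectral sequence of the Thom space of $\lambda\otimes\det TX$. It collapses at the prime $2$, so an odd multiple of $\alpha$ has the form $\alpha(z)$. Since such classes form a subgroup, we may invert $2$.

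For $k\le10$, the only differentials that can be nonzero on $E_{k,0}$ are then $d^5$ and $d^9$, with targets in the columns $k-5$ and $k-9$. In cohomological terms $d^5$ is $\pm\St^5_3$ on $X^\lambda$, which is $\pm\St^5_{3,\tw}$ on $X$. It therefore suffices to show that no nonzero differential lands in column $0$ or $1$.

By transfer, \eqref{eq:AHSS} is a direct summand of the untwisted spectral sequence of a double cover $Y$ of $X$, so we consider the latter. Its column $0$ splits off. A nonzero element of $H_1(Y;\ZZ)\otimes\Omega_q[1/2]$ remains nonzero under some map $Y\to\mathrm{B}\ZZ_m$ with $m$ odd. The spectral sequence of $\mathrm{B}\ZZ_m$ collapses, because outside column $0$ it is concentrated in odd total degrees. By naturality and induction on the page, no nonzero element of column $1$ is hit.
\end{proof}

\section{The first two unstable obstructions}\label{sec:obstructions}

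Consider the classes
\[
\varphi=[1][w_2]+[w_2w_n]\in H^{2n+2}(G_n),\qquad
\psi=[w_2w_{n+1}]\in H^{2n+3}(G_n).
\]
Both are killed by $\sigma^*$, since $U^2=Uw_n$ and $w_{n+1}(\gamma_n)=0$. The aim of this section is to prove the following.

\begin{prop}\label{prop:obstructions}
The pair $(G,\MSO(n))$ is $(2n+1)$-connected, and $\pi_{2n+2}(G,\MSO(n))\cong\ZZ_2$. Moreover, for $z\in\Omega_k(X;\lambda)$ the following statements hold:
\begin{enumerate}
\item if $k\le n+1$, then $z$ is embedded;
\item if $k=n+2$, then $z$ is embedded if and only if $\varphi(z)=0$;
\item if $k=n+3$ and $n\equiv2,3\pmod4$, then $z$ is embedded if and only if $\varphi(z)=0$ and $\psi(z)=0$.
\end{enumerate}
\end{prop}

Throughout the section, $T$ denotes the spectrum $\Sigma^n\MSO$.

\subsection{Odd primes}

\begin{lemma}\label{lem:odd}
Let $R=\ZZ[1/2]$. Then $H_j(G,\MSO(n);R)=0$ for $j\le2n+3$.
\end{lemma}

\begin{proof}
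Let $\Phi$ and $\Phi'$ be the fibres of $\Sigma^\infty G\to T$ and $\Sigma^\infty\MSO(n)\to T$. The group in question is $H_j$ of the cofibre of $\Phi'\to\Phi$. All homology in this proof has coefficients in $R$.

The Goodwillie tower of $\Sigma^\infty\Omega^\infty T$ converges and has layers $D_rT=(T^{\wedge r})_{h\Sigma_r}$, with $D_1T=T$; see \cite{AK}. The homology of $T$ is free, is concentrated in degrees $n+4i$, and has rank one in degree $n$. For $r\ge3$ the layer $D_rT$ has no homology in degrees at most $2n+3$. This follows from connectivity unless $r=n=3$, and in that case $H_9(D_3T)$ is the module of coinvariants of the sign representation, which vanishes over $R$. Hence $H_j(\Phi)\cong H_j(D_2T)$ for $j\le2n+3$. In this range $H_j(\Phi)$ is therefore $R$ if $n$ is even and $j=2n$, and zero otherwise.

In degrees at most $n+3$, the map $H^*(\BSO;R)\to H^*(\BSO(n);R)$ is split injective. Its cokernel is zero for $n$ odd, and is generated by the Euler class $e$ for $n$ even. So for $j\le2n+2$, the group $H_j(\Phi')$ is also $R$ if $n$ is even and $j=2n$, and zero otherwise. For $n$ even, $U^2=Ue$ takes the value $1$ on a generator of $H_{2n}(\Phi')$. As $U^2$ extends over $G$, the map $H_{2n}(\Phi')\to H_{2n}(\Phi)$ is an isomorphism. The lemma follows.
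\end{proof}

\subsection{The prime two}

\begin{lemma}\label{lem:two}
The map $H^*(G)\to H^*(\MSO(n))$ is surjective. Its kernel is zero in degrees at most $2n+1$, has basis $\varphi$ in degree $2n+2$, and has basis $\Sq^1\varphi,\psi$ in degree $2n+3$. If $n\equiv2,3\pmod4$, then $\Sq^2\varphi$ and $\Sq^1\psi$ are linearly independent.
\end{lemma}

\begin{proof}
Surjectivity is clear from $\sigma^*[\theta]=U\theta$. Let $Q$ be the quotient of $H^*(T)$ by the span of the classes $\Sq^iy$ with $i>|y|$. At the prime $2$, the space $G$ is a product of Eilenberg--MacLane spaces. By Serre's theorem \cite{Serre}, the products of distinct elements of a homogeneous basis of $Q$ form a basis of $H^*(G)$.

In degrees at most $2n+4$, the only classes killed in $Q$ are $\Sq^iU=Uw_i$ with $i>n$. In these degrees $\widetilde H^*(G)$ thus has a basis consisting of the classes $[\theta]$, and the classes $[1][\theta]$ with $\theta\ne1$. Here $\theta$ runs over the monomials in $w_2,w_3,\dots$ other than the single classes $w_i$ with $i>n$. These basis elements restrict to $U\theta$ and $Uw_n\theta$ in the cohomology of $\MSO(n)$. Up to degree $2n+3$ the kernel therefore has basis
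\[
\varphi,\qquad\varphi'=[1][w_3]+[w_3w_n],\qquad\psi .
\]

The Cartan and Wu formulae give $\Sq^1\varphi=\varphi'+(n-1)\psi$. They also give $\Sq^2[w_2]=0$ and hence
\begin{align*}
\Sq^2\bigl([1][w_2]\bigr)&=[w_2]^2=\Sq^{n+2}[w_2]=[w_2w_{n+2}+w_3w_{n+1}+w_2^2w_n],\\
\Sq^2[w_2w_n]&=\bigl[\tbinom{n-1}{2}w_2w_{n+2}+(n-1)w_3w_{n+1}+w_2^2w_n\bigr].
\end{align*}
Put $x=[w_2w_{n+2}]$ and $y=[w_3w_{n+1}]$, which are distinct basis elements. We obtain
\[
\Sq^2\varphi=\bigl(1+\tbinom{n-1}{2}\bigr)x+ny,\qquad\Sq^1\psi=nx+y.
\]
These are $x$ and $y$ when $n\equiv2\pmod4$, and $y$ and $x+y$ when $n\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstructions}]
By the two lemmas, $H_j(G,\MSO(n);\ZZ)$ vanishes for $j\le2n+1$ and is a non-trivial finite cyclic $2$-group for $j=2n+2$. It has order two because $\Sq^1\varphi\ne0$. The Hurewicz theorem gives the first assertion, and (i) follows by obstruction theory.

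The conditions in (ii) and (iii) are clearly necessary. Let $F$ be the homotopy fibre of $\sigma$, which is also that of $\MSO(n)\to G$. It is $2n$-connected, while $G$ is $(n-1)$-connected. By the Serre spectral sequence, with coefficients in any field, the map $H^j(G,\MSO(n))\to H^{j-1}(F)$ is bijective for $j\le3n$ and injective for $j=3n+1$. Note that $2n+3\le3n$.

Let $P\to G_n$ be the homotopy fibre of $\varphi$ in case (ii), and of $(\varphi,\psi)$ in case (iii). Null-homotopies of these classes on $\twThom(n)$ give a lift $\twThom(n)\to P$ of $\sigma$. On fibres over $G_n$ it induces a map
\[
F\to K(\ZZ_2,2n+1)\qquad\text{or}\qquad F\to K(\ZZ_2,2n+1)\times K(\ZZ_2,2n+2).
\]
By the lemmas, this map is bijective on cohomology in degrees less than $n+k$ and injective in degree $n+k$, with coefficients in any field. It is therefore an $(n+k)$-equivalence, and so is $\twThom(n)\to P$. If the stated classes vanish on $z$, then $z$ lifts to $P$, and hence to $\twThom(n)$.
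\end{proof}

\section{Removing the obstructions}\label{sec:removing}

Let $z'\in\Omega_k(X;\lambda)$ satisfy $\alpha(z')=0$. Then $[1](z')$ and $[w_2](z')$ vanish, so adding $z'$ to $z$ preserves $\alpha(z)$ and changes $\varphi(z)$ and $\psi(z)$ by $[w_2w_n](z')$ and $[w_2w_{n+1}](z')$. We first construct a supply of such classes.

\subsection{Bundles of projective spaces}

The following is a version of Dold's construction \cite{Dold}. Let $m\in\{2,4\}$. Given a $\lambda$-oriented map $g\colon\Sigma\to X$ with $\dim\Sigma\le3$ and a class $c\in H^1(\Sigma)$, form the bundle
\[
\pi\colon N=\widetilde\Sigma\times_{\ZZ_2}\CC P^m\longrightarrow\Sigma .
\]
Here $\widetilde\Sigma$ is the double cover classified by $c$, and $\ZZ_2$ acts on $\CC P^m$ by conjugation. Since $m$ is even, the vertical tangent bundle $T_v$ is oriented, so $g\pi$ is $\lambda$-oriented. It is null-homologous, as it factors through a manifold of lower dimension.

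\begin{lemma}\label{lem:dold}
With $j=i-2m+2$, we have $[w_2w_i](g\pi)=g_!\bigl(w_j(\nu_g)+c\,w_{j-1}(\nu_g)\bigr)$.
\end{lemma}

\begin{proof}
The hyperplane bundle with its conjugation defines a real plane bundle $H$ on $N$. Its total Stiefel--Whitney class is $1+c+d$, where $d$ restricts to the generator of $H^2(\CC P^m)$. The Euler sequence gives $T_v\oplus\RR\oplus\ell_c\cong(m+1)H$, where $\ell_c$ is the line bundle classified by $c$. In particular $d^{m+1}=0$. As $2m$ is a power of two exceeding $\dim\Sigma$, we have $(1+c+d)^{2m}=1$. Thus
\[
w(\nu_{g\pi})=w(\nu_g)(1+c)(1+c+d)^{m-1}=w(\nu_g)\sum_{r=0}^{m-1}d^r(1+c)^{m-r}.
\]
So $w_2(\nu_{g\pi})$ is $d$ plus a class from $\Sigma$. Since $\pi_!(d^m)=1$ and $\pi_!(d^r)=0$ for $r<m$, the class $\pi_!(w_2w_i)$ is the coefficient of $d^{m-1}$ in $w_i(\nu_{g\pi})$. This is the part of $w(\nu_g)(1+c)$ of degree $j$.
\end{proof}

\begin{construction}\label{con:CD}
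For a $\lambda$-oriented map $g\colon\Sigma\to X$, let $C_m(g)$ be the class obtained by taking $c=0$. It has dimension $\dim\Sigma+2m$, and
\begin{equation}\label{eq:C}
[w_2w_i](C_m(g))=g_!\,w_{i-2m+2}(\nu_g).
\end{equation}
Now let $g\colon\Sigma\to X$ be \emph{any} map from a closed manifold of dimension at most $2$. Let $\mu$ be the line bundle with $w_1(\mu)=w_1(\nu_g)+g^*w$. The composite $S(\mu\oplus\RR)\to\Sigma\to X$ has normal bundle pulled back from $\nu_g-\mu$, so it can be $\lambda$-oriented. Apply the construction above to it, with $c$ dual to a section of the circle bundle. The resulting class $D_m(g)$ has dimension $\dim\Sigma+2m+1$. Integrating over the circle gives
\begin{equation}\label{eq:D}
[w_2w_i](D_m(g))=g_!\,w_{i-2m+1}(\nu_g-\mu).
\end{equation}
Here $w_1(\nu_g-\mu)=g^*w$. If $\Sigma$ is a surface, then $g^*w\cdot w_1(\mu)=g^*(tw)$, so \eqref{eq:surface} gives
\begin{equation}\label{eq:Dsurface}
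w_2(\nu_g-\mu)=g^*(v_2+tw).
\end{equation}
\end{construction}

\subsection{The top cell in real \texorpdfstring{$K$}{K}-theory}

In codimensions $4$, $5$ and $8$ there are manifolds on which these modifications do not change $\varphi$. We will show that $\varphi$ then vanishes. The first step is a substitute for the fact that the top cell of a spin manifold splits off in $\KO$-theory.

\begin{lemma}\label{lem:topcell}
Let $X$ be a closed connected $d$-manifold, let $W$ be a vector bundle of rank $r\ge0$ over $X$, and let $j\in\{1,2\}$. Suppose that there is a bundle $V$ of rank $3-j$ such that $TX\oplus W\oplus V$ is spin. If $V$ has rank two, suppose also that its twisted Euler class is torsion. Then the collapse map $X^W\to S^{d+r}$ is injective on $\rKO^q$ whenever $d+r-q\equiv j\pmod8$.
\end{lemma}

\begin{proof}
We first find a torsion class $\zeta\in\rKO^0(X^V)$ whose restriction to a fibre generates $\rKO^0(S^{3-j})\cong\ZZ_2$. If $V$ has rank one, pull back $\gamma_1-1$ along $X^V\to\mathrm{MO}(1)=\RR P^\infty$. This class is torsion on every finite skeleton. If $V$ has rank two, take the difference class of
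\[
V\longrightarrow\RR\oplus\det V,\qquad u\longmapsto(\langle v,u\rangle,\,v\wedge u),
\]
which is an isomorphism for each nonzero $v\in V$. On a fibre this is the realification of a Bott generator, so it is nonzero. The class is pulled back from $\mathrm{MO}(2)$, whose reduced rational cohomology is spanned by the classes $Ue^{2i+1}$, with $e$ the twisted Euler class. Since $e(V)$ is torsion, the Pontryagin character of $\zeta$ vanishes, and $\zeta$ is torsion.

It follows that $\zeta$ is the Bockstein of a class $\zeta'\in\rKO^{-1}(X^V;\QQ/\ZZ)$. The restriction of $\zeta'$ to a fibre is a nonzero element $\zeta'_0\in\pi_{4-j}(\KO;\QQ/\ZZ)$. For $i=2,3$ we have $\pi_i(\KO;\QQ/\ZZ)\cong\ZZ_2$. Multiplication by $\eta$ is injective on these two groups, since by Bott's exact sequence its kernel is a quotient of the divisible group $\pi_{i+2}(\mathrm{KU};\QQ/\ZZ)$. Hence $\eta^j\zeta'_0\ne0$.

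Let $x\in\rKO^q(X^W)$ be the image of the generator of $\rKO^q(S^{d+r})\cong\ZZ_2$, which is $\eta^j$ times a periodicity class. The spin structure defines an integration map from $\rKO^*(X^{W\oplus V};\QQ/\ZZ)$ to $\pi_*(\KO;\QQ/\ZZ)$. The product $x\zeta'$ comes from the top cell, and its integral is $\eta^j\zeta'_0$ up to periodicity. Therefore $x\ne0$.
\end{proof}

\subsection{Detecting the unstable homotopy class}

By Proposition~\ref{prop:obstructions}, the group
\[
J_n=\ker\bigl(\pi_{2n+1}\MSO(n)\to\pi_{2n+1}G=\Omega_{n+1}\bigr)
\]
has order at most two. It contains $y\circ\eta$ for every $y\in\pi_{2n}\MSO(n)$, because $\Omega_1=0$.

\begin{lemma}\label{lem:detect}
For $n=4,8$ there is a class $\xi\in\rKO^0(\MSO(n))$, and for $n=5$ there is a class $\xi\in\rKO^1(\MSO(5))$, whose pullback along some element of $J_n$ is nonzero.
\end{lemma}

\begin{proof}
In each case it suffices to find $\xi$ and $y\in\pi_{2n}\MSO(n)$ with $\eta\cdot y^*\xi\ne0$.

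\emph{The cases $n=2m\in\{4,8\}$.} The complex half-spin representations $S^\pm$ of $\mathrm{Spin}(n)$ are both quaternionic if $n=4$ and both real if $n=8$, compatibly with Clifford multiplication \cite{ABS}. The tensor product of any two of them is thus the complexification of a real representation of $\mathrm{SO}(n)$. Passing to these real forms, we obtain difference classes
\[
\xi^\pm=[\,S^+\otimes S^\pm,\ S^-\otimes S^\pm;\ v\otimes1\,]\in\rKO^0(\MSO(n)),
\]
where $v$ acts by Clifford multiplication. Reversing the orientation interchanges $S^+$ and $S^-$, so $\tau^*\xi^+=-\xi^-$. In terms of the Pontryagin roots $y_i$ of the universal bundle, and modulo multiples of $Ue$,
\[
\operatorname{ch}(\xi^+\otimes\CC)\equiv\pm U\cdot\frac12\prod_{i=1}^m2\cosh(y_i/2)\cdot\prod_{i=1}^m\frac{\sinh(y_i/2)}{y_i/2}
=\pm2^{m-1}U\prod_{i=1}^m\frac{\sinh y_i}{y_i}.
\]
By Proposition~\ref{prop:obstructions} there is a class $y\in\pi_{2n}\MSO(n)$ stabilising to $[\CC P^m]$. The class $Ue=U^2$ pulls back to zero on $S^{2n}$. So, up to sign, the Chern character of $y^*\xi^+$ is the coefficient of $x^m$ in $2^{m-1}(x/\sinh x)^{m+1}$. Since $x/\sinh x=1-x^2/6+7x^4/360-\cdots$, this coefficient is $-1$ for $m=2$ and $3$ for $m=4$. Thus $y^*\xi^+$ is an odd multiple of the generator of $\rKO^0(S^{2n})$. As $8\mid2n$, its product with $\eta$ is nonzero, and we take $\xi=\xi^+$.

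\emph{The case $n=5$.} Let $S$ be the spin representation of $\mathrm{Spin}(5)$, which is quaternionic. A unit vector $v\in\RR^5$ acts on the real form of $S\otimes S$ by the symmetric involution $v\otimes1$. The $(+1)$-eigenspaces form a real vector bundle $E^+$ on the universal sphere bundle over $\BSO(5)$. Let $\xi=\delta[E^+]\in\rKO^1(\MSO(5))$ be its coboundary. Over $\BSO(4)$, the bundle $E^+$ is obtained by gluing $S^+\otimes S$ on one hemisphere to $S^-\otimes S$ on the other by Clifford multiplication, and $S=S^+\oplus S^-$. Hence the restriction of $\xi$ to $\Sigma\MSO(4)$ is, up to sign, the suspension of
\[
\xi^++\xi^-=\xi^+-\tau^*\xi^+ .
\]

Choose $y'\in\pi_9\MSO(4)$ stabilising to the generator of $\Omega_5\cong\ZZ_2$. Then $y'-\tau_*y'\in J_4$, and we claim that this element is nonzero. Suppose not. Take $X=S^1\times S^9$ with $w\ne0$. Then $y'$ extends to a map $X\to\twThom(4)$ over $B$, which gives a nonzero embedded class in $\Omega_6(X;\lambda)$. By \eqref{eq:AHSS} this group has order at most two. But if $g$ is the inclusion of the circle, then \eqref{eq:D} gives $\varphi(D_2(g))=w\,g_!(1)\ne0$. So the nonzero class is $D_2(g)$, and it is not embedded. This contradiction proves the claim.

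By the case $n=4$, the class $\xi^+$ is nonzero on $y'-\tau_*y'$. Hence the suspension $y\in\pi_{10}\MSO(5)$ of $y'$ has $y^*\xi\ne0$ in $\rKO^1(S^{10})=\pi_9\KO$. Multiplication by $\eta$ is injective on this group.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $k=n+2$. Every $z\in\Omega_k(X;\lambda)$ is embedded in each of the following cases:
\begin{enumerate}
\item $n\in\{4,8\}$, $w=0$, and $w_2(\nu_g)=0$ for every $\lambda$-oriented map $g$ from a closed surface;
\item $n=5$ and $v_2=tw$.
\end{enumerate}
\end{prop}

\begin{proof}
We first provide the data for Lemma~\ref{lem:topcell}.

In case (i), every class in $H_2(X;\Or_X)$ is represented by a $\lambda$-oriented surface, by Proposition~\ref{prop:stable}. So $v_2$ vanishes on this group, by \eqref{eq:surface}. The universal coefficient theorem shows that $v_2$ is the reduction of a torsion class in $H^2(X;\Or_X)$. Let $V$ be the plane bundle with orientation system $\Or_X$ and this twisted Euler class. Then $TX\oplus V$ is spin. Put $W=0$ and $j=1$. We may assume that $X\to B$ is constant, and we put $\hat\xi=\xi$, of degree $q=0$.

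In case (ii), put $W=3\lambda$ and $j=2$, and let $V$ be the line bundle with $w_1(V)=t+w$. The bundle $TX\oplus W\oplus V$ has $w_1=0$ and $w_2=v_2+tw=0$. Over $\BO(5)$, the bundle $\gamma'=\gamma_5\otimes\det\gamma_5$ is oriented, so $\xi$ pulls back to its Thom space. Since $w_2(\gamma_5)=w_2(\gamma')=w_2(\gamma_5\oplus3\det\gamma_5)$, the virtual bundle $(\gamma_5\oplus3\det\gamma_5)-\gamma'$ is spin. The Thom isomorphism converts $\xi$ into a class $\hat\xi$ of degree $q=4$ on the Thom space of $\gamma_5\oplus3\det\gamma_5$. Over $\BSO(5)$ it restricts to the triple suspension of $\pm\xi$.

Now let $X_0$ be the complement of an open disc $\Delta$ in $X$. It has the homotopy type of a complex of dimension at most $2n+1$, so $z|_{X_0}$ has a lift $h\colon X_0\to\twThom(n)$. In both cases $h$ pulls $\hat\xi$ back to a class $h^*\hat\xi\in\rKO^q(X_0^W)$.

Suppose that $z$ is not embedded. Then $z|_\Delta$ and $h|_{\partial\Delta}$ define the nonzero element of $\pi_{2n+2}(G,\MSO(n))\cong\ZZ_2$. Its boundary generates $J_n$, so Lemma~\ref{lem:detect} shows that $\xi$ is nonzero on $h|_{\partial\Delta}$. Consequently $h^*\hat\xi$ has nonzero coboundary in
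\[
\rKO^{q+1}(X^W/X_0^W)=\rKO^{q+1}(S^{2n+2+r}),\qquad r=\operatorname{rank}W.
\]
By exactness this coboundary maps to zero in $\rKO^{q+1}(X^W)$. However, $2n+2+r-(q+1)$ equals $2n+1\equiv1\pmod8$ in case (i), and $10\equiv2\pmod8$ in case (ii). This contradicts Lemma~\ref{lem:topcell}.
\end{proof}

\subsection{Realisation}

\begin{theorem}\label{thm:embed}
Suppose that $k\le\kappa(n)$, or that $(n,k)=(6,9)$ and $w=t$. For every $z\in\Omega_k(X;\lambda)$ there is an embedded class $z'$ with $\alpha(z')=\alpha(z)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:obstructions} deals with $k\le n+1$. In the remaining cases we add classes from Construction~\ref{con:CD} to $z$ until the obstructions of that proposition vanish. The changes are read off from \eqref{eq:C} and \eqref{eq:D}. As before, $m\in\{2,4\}$.

\emph{The cases $(n,k)=(3,5),(7,9),(6,8)$.} Let $g$ be the inclusion of a point. Adding $D_2(g)$, $D_4(g)$ or $C_4(g)$, respectively, changes $\varphi(z)\in\ZZ_2$ by $1$.

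\emph{The cases $(n,k)=(2m,2m+2)$, that is, $(4,6)$ and $(8,10)$.} If $w\ne0$, choose a loop $g$ on which $w$ is nonzero. Adding $D_m(g)$ changes $\varphi(z)$ by $w\,g_!(1)=1$. If some $\lambda$-oriented surface $g$ has $w_2(\nu_g)\ne0$, then adding $C_m(g)$ changes $\varphi(z)$ by $1$, where we take the surface to be connected. If neither applies, then $z$ is already embedded by Proposition~\ref{prop:vanishing}\,(i).

\emph{The case $(n,k)=(5,7)$.} If $v_2+tw\ne0$, choose a map $g$ from a closed connected surface on which this class is nonzero. By \eqref{eq:Dsurface}, adding $D_2(g)$ changes $\varphi(z)$ by $1$. Otherwise Proposition~\ref{prop:vanishing}\,(ii) applies.

\emph{The cases $(n,k)=(2m-1,2m+2)$, that is, $(3,6)$ and $(7,10)$.} We first arrange that the top-degree class $\psi(z)+w\varphi(z)$ vanishes. Let $X'=S(\lambda\oplus\RR)$, and let $i\colon X\to X'$ be a section with normal bundle $\lambda$. If $z=[f]$, then $i\circ f$ has the oriented normal bundle $\nu_f\oplus f^*\lambda$. It defines an untwisted class $i_*z$ of codimension $n+1=2m$ in $X'$. Write $\alpha=\alpha(z)$. Using $i_!(x)\,i_!(y)=i_!(wxy)$, $[w_n](z)=\alpha^2$ and $[w_{n+1}](z)=0$, we find
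\begin{align*}
\bigl([1][w_2]\bigr)(i_*z)&=i_!\bigl(w\alpha\,\Sq^2\alpha+w^3\alpha^2\bigr),\\
[w_2w_{n+1}](i_*z)&=i_!\bigl([(w_2+w_1^2)(w_{n+1}+w_1w_n)](z)\bigr)\\
&=i_!\bigl(\psi(z)+w[w_2w_n](z)+w^3\alpha^2\bigr).
\end{align*}
Therefore $\varphi(i_*z)=i_!(\psi(z)+w\varphi(z))$, and $i_!$ is an isomorphism in the top degree.

If $X'$ satisfies the hypothesis of Proposition~\ref{prop:vanishing}\,(i), then $\psi(z)+w\varphi(z)=0$. Otherwise there is a map $g'$ from a closed connected surface to $X'$ with $\nu_{g'}$ oriented and $w_2(\nu_{g'})\ne0$. Its projection $g$ to $X$ satisfies $\nu_{g'}\cong\nu_g\oplus g^*\lambda$, so it is $\lambda$-oriented. Adding $C_m(g)$ changes $\psi+w\varphi$ by
\[
g_!\bigl(w_2(\nu_g)+g^*w^2\bigr)=g_!\,w_2(\nu_{g'})=1 .
\]
In either event we may assume that $\psi(z)=w\varphi(z)$. Now choose a loop $g$ with $g_!(1)=\varphi(z)$. Adding $D_m(g)$ changes $\varphi$ by $g_!(1)$ and $\psi$ by $w\,g_!(1)$, so both become zero.

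\emph{The case $(n,k)=(6,9)$ with $w=t$.} Every loop can now be $\lambda$-oriented. Choose a loop $g$ with $g_!(1)=\varphi(z)$ and add $C_4(g)$ to kill $\varphi$. If necessary, add $D_4$ of a point, which changes $\psi$ by $1$ and leaves $\varphi$ unchanged.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{thm:main} for $n\ge3$ follow from Proposition~\ref{prop:stable} and Theorem~\ref{thm:embed}, since $6\le\kappa(n)\le10$.

\section{Sharpness of the range}\label{sec:sharp}

We now prove Theorem~\ref{thm:main}\,(iii). All cohomology classes to be realised in this section have constant coefficients. A non-realisable class on $X$ pulls back to a non-realisable class on $X\times S^j$, because the pullback restricts to the original class on a slice. So for each $n$ we need only treat the least relevant values of $k$.

\subsection{Odd-primary examples}

For $(n,k)=(3,7)$, a generator of $H^3(\mathrm{Sp}(2);\ZZ)$ is non-realisable \cite[proof of Theorem 1]{BHK}. Its Steenrod cube vanishes, since $H^8(\mathrm{Sp}(2);\ZZ)=0$. The next example goes back to Thom and to \cite[Remark 2]{BHK}.

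\begin{example}\label{ex:lens}
Let $p\in\{3,5\}$, and let $Y=S^{2p+1}/\ZZ_p\times S^3/\ZZ_p$. Let $a_1,a_2\in H^1(Y;\ZZ_p)$ be generators coming from the two factors, and put $\alpha=\beta(a_1a_2)\in H^3(Y;\ZZ)$. Modulo $p$ we have
\[
\beta P^1_p\rho_p(\alpha)=\pm(\beta a_1)^p\,\beta a_2\ne0 .
\]
For $n>3$, replace $Y$ by $Y\times S^{n-3}$ and $\alpha$ by its product with the generator of $H^{n-3}(S^{n-3};\ZZ)$. The operation remains nonzero. Since $H^*(\MSO(n);\ZZ)$ has no odd torsion, we obtain a non-realisable class with $k=2p+1$ in every codimension $n\ge3$.

The choice $p=3$ proves the first assertion of Theorem~\ref{thm:main}\,(iii). For $p=5$ the class has order five, so its Steenrod cube is zero. This proves the second assertion for $n\ge7$.
\end{example}

\subsection{Two-primary examples}

It remains to treat $(n,k)=(4,7)$, $(5,8)$, $(6,9)$ and $(6,10)$. In each case our obstruction depends only on the mod $2$ reduction of the class. We may therefore multiply the class by $3$ at the end, which makes its Steenrod cube vanish.

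For $n\in\{4,5,6\}$, let $H$ be the Hopf bundle over $S^2=\CC P^1$, and put
\[
E=H\oplus\RR^{n-2},\qquad Z=S(E\oplus\RR)\times S^n .
\]
Let $\alpha_1\in H^n(Z;\ZZ)$ be dual to the product of $S^n$ with a section of $S(E\oplus\RR)$ having normal bundle $E$. Let $\alpha_2$ be dual to $S(E\oplus\RR)\times\{\mathrm{pt}\}$, and set $\alpha=\alpha_1+\alpha_2$. If $x$ is the pullback of the generator of $H^2(S^2)$, then $w(Z)=1+x$, $\Sq\,\alpha_1=(1+x)\alpha_1$ and $\Sq\,\alpha_2=\alpha_2$. Hence
\begin{equation}\label{eq:Z}
\alpha\,\Sq^2\alpha=x\alpha_1\alpha_2\ne0,\qquad\Sq^4\Sq^2\alpha=0 .
\end{equation}

\begin{lemma}\label{lem:hypersurface}
There is a closed connected oriented $(2n+3)$-manifold $X$ containing $Z$ as a two-sided hypersurface, such that $\alpha$ extends to an integral class on $X$ and the class $y\in H^1(X;\ZZ)$ dual to $Z$ satisfies $y\,w_2(X)=0$.
\end{lemma}

\begin{proof}
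Write $K=K(\ZZ,n)$. We claim that $(Z,\alpha,x)$ and $(Z,\alpha,0)$ are equal in the oriented bordism group $\Omega_{2n+2}(K\times K(\ZZ_2,2))$. Let $F=S^n\times S^n$ be the fibre of the projection $\pi\colon Z\to S^2$. Projecting to $K$ and taking a regular fibre give a splitting $\Omega_{2n+2}(K\times S^2)\cong\Omega_{2n+2}(K)\oplus\Omega_{2n}(K)$. Comparing both components, we get
\[
[Z,\alpha,\pi]-[Z,\alpha,\mathrm{const}]=[F,\alpha|_F]\times\bigl([S^2,\mathrm{id}]-[S^2,\mathrm{const}]\bigr).
\]
The second factor maps into $\widetilde\Omega_2(K(\ZZ_2,2))\cong\ZZ_2$. It is therefore enough to show that the first factor is divisible by two.

The manifold $F$ is stably parallelisable, all positive Steenrod squares vanish on it, and $(\alpha|_F)^2=0$ modulo $2$. So all Stiefel--Whitney numbers of $(F,\alpha|_F)$ vanish, and it bounds in the unoriented sense. The kernel of the map from $\Omega_*(K)$ to the unoriented bordism of $K$ is $2\Omega_*(K)$; see \cite[\S\S16--17]{CF}. This proves the claim.

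Let $W$ be a bordism as in the claim, with inclusions $i_0,i_1\colon Z\to W$ of its two ends. Glue the ends together, and let $X$ be the component containing $Z$. There is an exact sequence
\[
H^j(X)\longrightarrow H^j(W)\xrightarrow{\,i_1^*-i_0^*\,}H^j(Z)\xrightarrow{\ \delta\ }H^{j+1}(X)
\]
for either $\ZZ$ or $\ZZ_2$ coefficients, where we discard closed components of $W$ and $\delta$ is the Umkehr map up to sign. It shows that $\alpha$ extends over $X$. It also shows that $y\,w_2(X)=\delta(w_2(Z))=\delta(x)=0$, because some class on $W$ restricts to $x$ on one end and to $0$ on the other.
\end{proof}

\begin{example}\label{ex:45}
Let $n\in\{4,5\}$, and let $X$ be as in Lemma~\ref{lem:hypersurface}, so that $k=n+3$. The Cartan and Wu formulae give
\begin{align*}
\Sq^4\Sq^2U&=U(w_2w_4+w_3^2+w_2^3),&\Sq^2(Uw_2^2)&=U(w_2^3+w_3^2),\\
\Sq^2(Uw_2w_3)&=U(w_2w_5+w_2^2w_3),&\Sq^1\Sq^2(Uw_2^2)&=Uw_2^2w_3 .
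\end{align*}
Since $U\,\Sq^2U=Uw_2w_n$, we obtain the relations
\begin{align*}
U\,\Sq^2U+\Sq^4\Sq^2U&=\Sq^2(Uw_2^2)&&\text{in }H^{10}(\MSO(4)),\\
U\,\Sq^2U&=\Sq^2(Uw_2w_3)+\Sq^1\Sq^2(Uw_2^2)&&\text{in }H^{12}(\MSO(5)).
\end{align*}
Suppose that the extension of $\alpha$ is realisable, and pull the appropriate relation back to $X$. By \eqref{eq:Z}, the product of the left-hand side with $y$ is nonzero. On the other hand, for $i=1,2$ and $u\in H^{2n+2-i}(X)$ we have
\[
y\,\Sq^iu=\Sq^i(yu)=w_i(X)\,yu=0 .
\]
So the product of the right-hand side with $y$ is zero, a contradiction. This settles $(4,7)$ and $(5,8)$.
\end{example}

\begin{example}\label{ex:6}
Let $n=6$. Let $\rho$ be the involution of $Z$ given by conjugation on $\CC P^1$ and on $H$, together with the reflection in one coordinate of $\RR^{n-2}$. It reverses the orientation of $Z$. It preserves the submanifolds defining $\alpha_1$ and $\alpha_2$, together with the orientations of their normal bundles. Hence $\alpha$ extends to an integral class on
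\[
X_j=(Z\times S^j)/(\rho,-1),\qquad j=1,2,
\]
compatibly with the inclusion $X_1\subset X_2$. Here $X_1$ is the $15$-dimensional mapping torus of $\rho$, and $X_2$ is an orientable $16$-manifold. It suffices to show that $\alpha$ is not realisable in $X_1$.

Suppose that $M\subset X_1$ realises $\alpha$. We may assume that $M$ meets $Z$ transversely in an oriented $8$-manifold $N$, with normal bundle $\nu$ in $Z$. By \eqref{eq:Z},
\[
\langle w_2(\nu)w_6(\nu),[N]\rangle=\langle\alpha\,\Sq^2\alpha,[Z]\rangle=1 .
\]
Cutting $M$ along $N$ gives a bordism in $Z\times[0,1]$ from $N$ to $\rho(N)$ that respects normal orientations. Since $\rho$ reverses the orientation of $Z$, it follows that $[N]=-[N]$ in $\Omega_8$. This group is torsion-free, so $N$ bounds.

Let $\bar w$ denote the dual Stiefel--Whitney class of $N$. Then $w(\nu)=(1+x)\bar w$, and
\[
w_2(\nu)w_6(\nu)=\bar w_2\bar w_6+x(\bar w_6+\bar w_2\bar w_4).
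\]
The first term evaluates to zero because $N$ bounds. The second evaluates to a Stiefel--Whitney number of a regular fibre of $N\to S^2$, and this vanishes because $\Omega_6=0$. We have a contradiction, which settles $(6,9)$ and $(6,10)$.
\end{example}

This completes the proof of Theorem~\ref{thm:main}.

\section{An application: Minimal examples and multiples}\label{sec:application}

Taking $\cA=\Or_X$ in Theorem~\ref{thm:main}\,(i) gives a negative answer to \cite[Question 6.7]{GJS}.

\begin{corollary}
Every integral homology class of positive codimension in a closed manifold of dimension at most $9$, orientable or not, is realised by an oriented submanifold. The non-realisable class with $(n,k)=(3,7)$ in the non-orientable manifold of \textup{\cite[Example 6.5]{GJS}} is minimal in both $n$ and $k$.
\end{corollary}

We finish by answering \cite[Question 6.8]{GJS} affirmatively. The argument adapts Thom's use of self-maps of Eilenberg--MacLane spaces to the parametrised setting.

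\begin{proof}[Proof of Theorem~\ref{thm:multiples}]
First fix $n\ge3$. Let $L(\ZZ,n)\to B$ be the twisted Eilenberg--MacLane space, and regard $B$ as a subspace via the zero section. Let $[N]$ denote fibrewise multiplication by $N$. We construct a map $Y\to\twThom(n)$ over $B$ such that the composite $u\colon Y\to L(\ZZ,n)$ with the Thom class has two properties:
\begin{enumerate}
\item the homotopy fibre $F$ of $u$ is simply connected and has finite homotopy groups;
\item the zero section lifts through $u$ up to homotopy.
\end{enumerate}
For $n$ odd, let $Y$ be the fibrewise one-point compactification of $\gamma_1\oplus\RR^{n-1}$. On fibres $u$ is the rational equivalence $S^n\to K(\ZZ,n)$, and both properties are clear. For $n$ even, let $Y$ be the homotopy fibre of
\[
(p_1,\dots,p_{n/2-1})\colon\BO(n)\longrightarrow\prod_{i=1}^{n/2-1}K(\ZZ,4i),
\]
mapped to $\twThom(n)$ by the zero section of $\gamma_n$. Then $u$ is the twisted Euler class. Property (i) holds because $H^*(\BSO(n);\QQ)=\QQ[p_1,\dots,p_{n/2-1},e]$. Property (ii) holds because the Euler and Pontryagin classes of $\gamma_1\oplus\RR^{n-1}$ vanish.

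Let $Y_j\to L(\ZZ,n)$ be the stages of the Moore--Postnikov tower of $u$. Suppose that $[N]$ lifts to $Y_{j-1}$, extending the lift chosen on $B$. The obstruction to lifting it to $Y_j$ relative to $B$ is a class
\[
o\in H^{j+1}(L(\ZZ,n),B;\pi_jF),
\]
with local coefficients pulled back from $B$. Precomposing the lift with $[N']$ replaces $N$ by $NN'$ and $o$ by $[N']^*o$.

Let $q$ be the order of $\pi_jF$. For each prime $p$ dividing $q$, the map $[q]^*$ is zero on $\widetilde H^*(K(\ZZ,n);\ZZ_p)$, since this algebra is generated by Steenrod operations on the fundamental class. Using a composition series of $\pi_jF$ and then the Serre spectral sequence over $B$, we see that $[q]^*$ is nilpotent on the group containing $o$. So a power of $q$ kills the obstruction. By induction, there is an integer $N(n,k)\ge1$ such that $[N(n,k)]$ lifts to $Y_{n+k}$. Since $\dim X=n+k$, every class $N(n,k)\alpha$ then lifts to $Y$, and is therefore realisable.

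It remains to remove the dependence on $n$. If $n\ge\max(3,k-1)$, every element of $\Omega_k(X;\lambda)$ is embedded, by Proposition~\ref{prop:obstructions}\,(i). Thom \cite[Chapitre III]{Thom} proved that there is a positive integer, depending only on $k$, that multiplies every $(k+1)$-dimensional integral homology class of a finite complex into the image of oriented bordism. Applied to the Thom space of $\lambda\otimes\det TX$, it gives a single multiplier for all these $n$. Let $N(k)$ be its product with the finitely many $N(n,k)$ for $3\le n\le k-2$. Each of these integers works for every $\alpha$, and hence so does any multiple of it. For $n\le2$ no multiplier is needed.
\end{proof}

\end{document}
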